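\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\newcommand{\PP}{\mathcal{P}}

\title{THE FAT MINOR CONJECTURE FOR DISJOINT CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every positive integer $k$ there is a constant $\lambda$ such that, for every $d$, every graph that does not contain $k$ disjoint triangles as a $d$-fat minor is quasi-isometric to a graph with no $k$ disjoint cycles, with additive error at most $\lambda d$ and no multiplicative error. This settles the fat minor conjecture of Georgakopoulos and Papasoglu for $kK_3$. More generally, we prove their conjecture for every graph with at most one vertex of degree greater than $2$.
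\end{abstract}

\section{Introduction}

By a 1965 theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$ vertex-disjoint cycles has a feedback vertex set of size $O(k\log k)$. We write $\tau(k)$ for the best possible bound. In the language of minors, this theorem describes the graphs that exclude $kK_3$, the disjoint union of $k$ triangles.

Georgakopoulos and Papasoglu~\cite{GP} initiated the study of graph minors at large scale. There, minors are replaced by \emph{$d$-fat minors}, whose branch sets and connecting paths stay at distance at least $d$ from each other unless they are required to meet. Their central question is now known as the \emph{fat minor conjecture}. For a graph $H$, it asserts that every graph with no $d$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor, with constants depending only on $H$ and $d$. The conjecture is false in general~\cite{DHIM}, already for $K_{2,2,2}$~\cite{ADG2}, so the problem is to decide which graphs $H$ satisfy it. It holds for $K_3$~\cite{Manning,GP}, stars~\cite{GP}, $K_{2,3}$~\cite{CDNRV}, $K_4^-$~\cite{FP}, $K_4$~\cite{AJKW} and $K_{2,t}$~\cite{ADG1}.

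For disjoint cycles, the known results are of packing-versus-covering type. Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} showed that if a graph has no $k$ cycles that are far apart, then few balls meet all its cycles. Chudnovsky et al.~\cite{CDJKMMS} extended this to long cycles. Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD} proved the version for fat cycles, which is the coarse Erd\H{o}s--P\'osa conjecture of~\cite{GP} and is the closest result to ours. It leads to a quasi-isometry to a graph with a small feedback vertex set, hence to a graph with no $k'K_3$ minor for some $k'$ depending on $k$. The fat minor conjecture asks for $k'=k$, and to our knowledge this was open. Our main theorem settles it.\footnote{Fat minors, the width of a partition $\PP$, the quotient $G/\PP$ and the balls $B_G(X,r)$ are defined in Section~\ref{sec:outline}.}

\begin{thm}\label{thm:main}
Let $H$ be a graph with at most one vertex of degree greater than $2$. There is an integer $\lambda$ such that, for every $d\ge1$, every graph $G$ with no $d$-fat $H$ minor has a partition $\PP$ of width at most $\lambda d$ such that $G/\PP$ has no $H$ minor. Moreover, the edges of $G/\PP$ can be given positive integer lengths, each at most $\lambda d$, so that the distance between any two vertices in a component of $G$ differs by at most $\lambda d$ from the weighted distance between their parts.
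\end{thm}

Sending each vertex to its part is a quasi-isometry from $G$ to $G/\PP$. Thus the conjecture holds for all disjoint unions of cycles, and for any number of cycles that share one vertex. When $H=kK_3$, we may replace each edge of $G/\PP$ by a path of the corresponding length without creating $k$ disjoint cycles. This gives a quasi-isometry with additive error only, as was known for $k=1$~\cite{CDNRV,Kerr}.

We deduce Theorem~\ref{thm:main} from the following statement. It says that, in graphs with few far-apart fat cycles, the conjecture holds for \emph{every} $H$.

\begin{thm}\label{thm:hosts}
For all $k,h\ge1$ there is an integer $\lambda$ such that the following holds for every $d\ge1$. If no component of $G$ has a $d$-fat $kK_3$ minor, then $G$ has a partition $\PP$ of width at most $\lambda d$ such that every minor of $G/\PP$ with at most $h$ vertices is a $d$-fat minor of $G$. Moreover, the edges of $G/\PP$ can be given lengths as in Theorem~\ref{thm:main}.
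\end{thm}

As a consequence, once constant factors depending on $k$ are allowed in the radius and in the fatness, the coarse and the classical Erd\H{o}s--P\'osa functions coincide.

\begin{cor}\label{cor:EP}
For every $k\ge1$ there is an integer $c$ such that, for every $d\ge1$, every graph $G$ either has a $d$-fat $kK_3$ minor or has a set $X$ of at most $\tau(k)$ vertices such that $B_G(X,cd)$ meets every $cd$-fat model of $K_3$. For no value of $c$ can $\tau(k)$ be replaced by a smaller number.
\end{cor}

\section{Tools}

We rely on two tools. The first is the coarse Erd\H{o}s--P\'osa theorem, of which we need only the following weak form, and only for $d=3$.

\begin{thm}[Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD}]\label{thm:ABBD}
For all $k,d\ge1$ there are integers $m$ and $r$ such that every graph $G$ with no $d$-fat $kK_3$ minor has a set $X$ of at most $m$ vertices such that every $d$-fat model of $K_3$ in $G$ has a vertex in $B_G(X,r)$.
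\end{thm}

The second removes the multiplicative error. It extends the additive approximation of quasi-trees by trees~\cite{CDNRV,Kerr}, and we prove it in Section~\ref{sec:lengths}.

\begin{lem}\label{lem:lengths}
Let $L\ge1$ and let $\PP$ be a partition of a connected graph $G$ of width at most $L$ such that $G/\PP$ has a feedback vertex set of size at most $m$. Then the edges of $G/\PP$ can be given lengths in $\{1,\dots,L+1\}$ so that the distance between any two vertices of $G$ differs by at most $8(m+1)L$ from the weighted distance between their parts.
\end{lem}

\section{Definitions and outline of the proof}\label{sec:outline}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. For a vertex, vertex set or subgraph $X$ of $G$, let $B_G(X,r)$ be the set of vertices at distance at most $r$ from $X$ in $G$. The graph $G^d$ has vertex set $V(G)$, and two vertices are adjacent in it if their distance in $G$ is at most $d$. A \emph{feedback vertex set} is a set of vertices whose deletion leaves a forest.

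Two elements of $V(H)\cup E(H)$ are \emph{incident} if one is an edge and the other is an end of that edge. A \emph{$d$-fat model} of $H$ in $G$ is a family $(M_x:x\in V(H)\cup E(H))$ of non-null connected subgraphs of $G$ such that, for distinct $x$ and $y$,
\begin{itemize}
\item $M_x$ and $M_y$ share a vertex if $x$ and $y$ are incident, and
\item $\dist_G(M_x,M_y)\ge d$ otherwise.
\end{itemize}
If there is such a model, then $H$ is a \emph{$d$-fat minor} of $G$. Replacing each $M_{uv}$ by a minimal path in it from $M_u$ to $M_v$ gives a model in the sense of~\cite{GP}, so the two definitions yield the same fat minors. Every minor of a $d$-fat minor of $G$ is a $d$-fat minor of $G$: to contract an edge $uv$, merge $M_u$, $M_{uv}$ and $M_v$.

A \emph{partition} of $G$ is a partition $\PP$ of $V(G)$ into non-empty \emph{parts}, which need not induce connected subgraphs. Its \emph{width} is the largest distance in $G$ between two vertices of the same part. The \emph{quotient} $G/\PP$ has vertex set $\PP$, and two parts are adjacent in it if some edge of $G$ joins them. In a rooted forest $F$, we write $F(u)$ for the subtree formed by $u$ and its descendants.

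We now outline the proof. Its first step resembles a reduction of Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. They set aside a bounded number of balls, so that what remains is covered by forests. They then record each relevant object as a subgraph of a forest with a bounded number of components, attached to the rest by shortest paths. Being far apart becomes a question about such subgraphs, which they answer with the Helly-type theorem of Gy\'arf\'as and Lehel~\cite{GL}.

We make a similar reduction. Theorem~\ref{thm:ABBD} and a layering argument let us assume that $G$ has a small feedback vertex set $X$. We surround $X$ by a few balls that are very far apart, called zones. A model of a small graph then leaves a bounded number of subtrees in the forest $F=G-X$, and we call their arrangement a pattern.

The Gy\'arf\'as--Lehel theorem would now trade a packing for a much larger hitting set, a loss we cannot afford. So we contract the obstructions instead of hitting them. For each vertex $u$ of $F$, consider the set of patterns that have a fat realisation below $u$. Call $u$ stable if this set is the same at some vertex well below $u$. Outside the zones the set can only grow towards the root, so contracting the edge above each unstable vertex produces parts of bounded diameter. At each remaining edge, whatever lies below can be moved far down, and this turns every small minor of the quotient into a fat minor. Classifying subtrees by finitely many types in this way is a standard device in kernelization; see~\cite{meta}.

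\section{The Proof}

We start with two standard ways of lifting fat models. The second is used in~\cite{DHIM}.

\begin{lem}\label{lem:lift}
A graph $H$ is a $d$-fat minor of $G$ if either
\begin{itemize}
\item[(a)] $H$ is a $(d+2\ell)$-fat minor of $G/\PP$ for some partition $\PP$ of width at most $\ell$; or
\item[(b)] $H$ is a $3$-fat minor of $G^d$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), let $U_x$ be the union of the parts in $M_x$. The graph $G[B_G(U_x,\ell)]$ is connected. Distances in $G$ are at least the corresponding distances in $G/\PP$, so these graphs form a $d$-fat model. For (b), the graph $G[B_G(V(M_x),\lfloor d/2\rfloor)]$ is connected. Sets at distance at least $3$ in $G^d$ are at distance more than $2d$ in $G$, so these graphs form a $d$-fat model.
\end{proof}

The next lemma is a local form of Manning's theorem~\cite{Manning}. Its proof uses layering partitions, as in~\cite{CDNRV}.

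\begin{lem}\label{lem:layering}
Let $X\subseteq V(G)$ be such that every $3$-fat model of $K_3$ in $G$ meets $B_G(X,r)$. Then $G$ has a partition of width at most $2r+28$ whose quotient has a feedback vertex set of size at most $|X|$.
\end{lem}

\begin{proof}
Let $G_1:=G-B_G(X,r)$ and $G_0:=G-B_G(X,r+14)$. Choose a root in each component of $G_1$, and let the \emph{level} $\lev(v)$ be the distance in $G_1$ from $v$ to its root. For each $t\ge0$ and each component $C$ of the subgraph of $G_0$ induced by the vertices of level at least $t$, the vertices of level exactly $t$ in $C$ form a part, if there are any. No edge joins two parts of the same level, and each part is adjacent to at most one part of lower level. So the quotient of $G_0$ by these parts is a forest.

Split $B_G(X,r+14)$ into at most $|X|$ further parts, each contained in a ball of radius $r+14$. It remains to show that any two vertices $a,b$ in a part of $G_0$ satisfy $\dist_G(a,b)\le26$.

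Suppose not, and let $t$ be their level. Then $t\ge14$. Let $a_0a_1\cdots a_t$ and $b_0b_1\cdots b_t$ be shortest paths in $G_1$ from $a=a_0$ and $b=b_0$ to their common root. Let $P$ be a path from $a$ to $b$ in $G_0$ all of whose vertices have level at least $t$. Define
\begin{align*}
M_1&:=P\cup a_0\cdots a_3\cup b_0\cdots b_3, & M_2&:=a_6\cdots a_9, & M_3&:=a_{12}\cdots a_t\cup b_{12}\cdots b_t,\\
M_{12}&:=a_3\cdots a_6, & M_{23}&:=a_9\cdots a_{12}, & M_{13}&:=b_3\cdots b_{12}.
\end{align*}
The path $M_{13}$ is at distance at least $27-24=3$ from each of $M_{12}$, $M_2$ and $M_{23}$. For every other non-incident pair, the levels in the two subgraphs differ by at least $3$. One of the two is not $M_3$, so all its vertices are within distance $12$ of $G_0$. A path of length at most $2$ that starts there stays in $G_1$, and hence changes the level by at most $2$. We have thus found a $3$-fat model of $K_3$ in $G$ that misses $B_G(X,r)$, a contradiction.
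\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:main}
For all $m,h,D\ge1$ there is an integer $L$ such that every graph $G$ with a feedback vertex set $X$ of size at most $m$ has a partition $\PP$ of width at most $L$ with the following properties:
\begin{itemize}
\item[(a)] $G/\PP$ has a feedback vertex set of size at most $m$; and
\item[(b)] every minor of $G/\PP$ with at most $h$ vertices is a $D$-fat minor of $G$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{pattern} is a graph $\Phi$ with at most $m+h^2$ vertices, together with a set $S(\alpha)\subseteq[m]$ for each vertex $\alpha$, in which at most one vertex is \emph{marked}. Let $N$ be the number of patterns up to isomorphism, and put
\[
t:=3D(N+1),\qquad \Lambda:=4t+2.
\]

We first choose centres $x_1,\dots,x_p\in X$ and a radius $R$ such that
\[
X\subseteq B_G(\{x_1,\dots,x_p\},R-D-1)\quad\text{and}\quad \dist_G(x_i,x_j)>2R+\Lambda\ \text{ for } i\ne j.
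\]
Start with all of $X$ as centres and with $R=D+1$. While two centres are within distance $2R+\Lambda$, discard one of them and replace $R$ by $3R+\Lambda$. This preserves the first condition, and it ends with $R\le3^m(D+1+\Lambda)$. Define
\[
Z_i:=B_G(x_i,R),\qquad K_i:=B_G(x_i,R-D),\qquad Z:=Z_1\cup\dots\cup Z_p.
\]
We call $Z_1,\dots,Z_p$ the \emph{zones}. Distinct zones are at distance more than $\Lambda$. Each vertex of $X$ lies in some $K_i$, and so do all its neighbours.

Let $F:=G-X$, with a root chosen in each component. A \emph{realisation} of a pattern $\Phi$ is a $D$-fat model $(M_x)$ of $\Phi$ in $F$, with distances measured in $F$, such that
\begin{itemize}
\item for each vertex $\alpha$ and each $i\in[p]$, the subgraph $M_\alpha$ meets $K_i$ if $i\in S(\alpha)$, and misses $Z_i$ otherwise; and
\item for each edge $e$, the subgraph $M_e$ misses $Z$.
\end{itemize}
It is a realisation \emph{at} $u\in V(F)$ if it is contained in $F(u)$ and, in case some vertex $\alpha$ is marked, $u\in V(M_\alpha)$. Let $\Pi(u)$ be the set of patterns, up to isomorphism, that have a realisation at $u$. Observe that
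\begin{equation}\label{eq:mono}
\Pi(v)\subseteq\Pi(u)\quad\text{whenever $u$ is the parent of $v$ and $u\notin Z$.}
\end{equation}
Indeed, if $\alpha$ is marked then we add the edge $vu$ to $M_\alpha$. This does not bring $M_\alpha$ closer to anything in $F(v)$.

Call $u$ \emph{stable} if it has a descendant $u'$ at distance exactly $3D$ in $F$ such that the path in $F$ from $u$ to $u'$ misses $Z$, and $\Pi(u')=\Pi(u)$. Delete from $F$ the edge between each stable vertex and its parent, if it has one, and call the resulting components \emph{cells}. The \emph{top} of a cell is its vertex closest to the root. Every top is stable or a root, and all other vertices are unstable.

\begin{clm}\label{clm:cells}
A cell that misses $Z$ lies within distance $t$ of its top. A cell that meets $Z_i$ is contained in $B_G(Z_i,3t+1)$, meets no other zone, and meets $K_i$.
\end{clm}

\begin{clmproof}
Let $C$ be a cell and let $v_0\in V(C)$. Suppose that $v_0$ and its first $t$ ancestors $v_1,\dots,v_t$ all lie in $C$, and that none of them is the top or lies in $Z$. By~\eqref{eq:mono},
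\[
\Pi(v_0)\subseteq\Pi(v_{3D})\subseteq\Pi(v_{6D})\subseteq\dots\subseteq\Pi(v_t).
\]
This chain has $N+2$ terms, so two consecutive terms are equal. Then some $v_j$ is stable, a contradiction. Hence every vertex of $C$ is within distance $t$ of the top of $C$ or of a vertex of $V(C)\cap Z$. This proves the first statement.

Now suppose that $C$ meets $Z_i$. Let $A_0$ be the ball of radius $t$ in $G$ around the top of $C$, and let $A_j:=B_G(Z_j,t)$ for $j\in[p]$. These sets cover $C$. The sets $A_1,\dots,A_p$ are pairwise at distance more than $2t+2$, so $A_0$ is within distance $1$ of at most one of them. Since $C$ is connected, either $V(C)\subseteq A_i$, or $V(C)\subseteq A_i\cup A_0$ and $A_0$ is within distance $1$ of $A_i$. In both cases $V(C)\subseteq B_G(Z_i,3t+1)$, so $C$ meets no other zone.

Finally, follow a shortest path in $G$ from a vertex of $V(C)\cap Z_i$ towards $x_i$, and stop at its first vertex in $K_i$. This subpath lies in $Z_i\setminus X$. No vertex of $Z$ is stable, so none of its edges was deleted. Thus it lies in $C$.
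\end{clmproof}

For $i\in[p]$, let $W_i$ consist of $Z_i$ and the vertices of all cells that meet $Z_i$. Let $\PP$ consist of $W_1,\dots,W_p$ and the vertex sets of the cells that miss $Z$. By Claim~\ref{clm:cells}, $\PP$ is a partition of $G$ of width at most
\[
L:=2\cdot3^m(D+1+\Lambda)+6t+2.
\]
Each part induces a connected subgraph of $G$. Deleting $W_1,\dots,W_p$ from $G/\PP$ leaves a minor of $F$, which proves (a). The next claim is the main step towards (b).

\begin{clm}\label{clm:realise}
Let $\Phi$ be a graph with at most $m+h^2$ vertices. Let $(T_\alpha:\alpha\in V(\Phi))$ be disjoint subtrees of $F$, the vertex set of each being a union of cells. Suppose that an edge of $F$ joins $T_\alpha$ and $T_\beta$ for each $\alpha\beta\in E(\Phi)$. Put $S(\alpha):=\{i:T_\alpha\text{ meets }Z_i\}$. Then this pattern, with no marked vertex, has a realisation.
\end{clm}

\begin{clmproof}
Since $F$ is a forest, each edge $\alpha\beta$ of $\Phi$ corresponds to a unique edge of $F$. For each top $u$, define a pattern $\Phi_u$ as follows. Its vertices are those $\alpha$ for which $T_\alpha$ meets $F(u)$. Its edges are those edges of $\Phi$ whose corresponding edge lies in $F(u)$. The set assigned to $\alpha$ is $\{i:T_\alpha\cap F(u)\text{ meets }Z_i\}$, and $\alpha$ is marked if $u\in V(T_\alpha)$. We prove by induction on $|V(F(u))|$ that $\Phi_u\in\Pi(u)$. Applying this to all the roots proves the claim.

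Let $C$ be the cell with top $u$, and let $u_1,\dots,u_q$ be the vertices outside $C$ whose parents lie in $C$. Each $u_j$ is a stable top. Let $u_j'$ be a descendant that witnesses this, and let $P_j$ be the path from $u_j$ to $u_j'$. Write $P_j[a,b]$ for the subpath formed by the vertices whose distance from $u_j$ is between $a$ and $b$. By induction, $\Phi_{u_j}\in\Pi(u_j)=\Pi(u_j')$. Fix a realisation $(M_x^j)$ of $\Phi_{u_j}$ at $u_j'$.

Every $T_\alpha$ that meets $F(u)$ either contains $C$ or lies in a single $F(u_j)$. If no $T_\alpha$ contains $C$, then the realisations $(M_x^j)$ together form a realisation of $\Phi_u$ at $u$. So suppose that $T_\alpha$ contains $C$. Start with $M_\alpha:=C$, and do the following for each $j\in[q]$.
\begin{itemize}
\item[(i)] If $u_j\in V(T_\alpha)$, then $\alpha$ is marked in $\Phi_{u_j}$, so $u_j'\in V(M_\alpha^j)$. Add to $M_\alpha$ the edge from $u_j$ to its parent, the path $P_j$, and $M_\alpha^j$.
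\item[(ii)] If $u_j\in V(T_\beta)$ for some $\beta$ with $\alpha\beta\in E(\Phi)$, then $u_j'\in V(M_\beta^j)$. Add to $M_\alpha$ the edge from $u_j$ to its parent and $P_j[0,D]$. Put
\[
M_{\alpha\beta}:=P_j[D,2D]\quad\text{and}\quad M_\beta:=P_j[2D,3D]\cup M_\beta^j.
\]
\item[(iii)] For every element $x$ of $\Phi_{u_j}$ not treated in (i) or (ii), put $M_x:=M_x^j$.
\end{itemize}
This defines a connected subgraph $M_x$ of $F(u)$ for each element $x$ of $\Phi_u$. Subgraphs of incident elements meet, and $u\in V(M_\alpha)$. The conditions on zones hold because each $P_j$ misses $Z$, and because $C$ meets $K_i$ whenever it meets $Z_i$.

We check the distances between non-incident elements. Every $M_x$ other than $M_\alpha$ lies in some $F(u_j)$, at distance at least $D$ from $u_j$. So two such subgraphs with different values of $j$ are far enough apart. Now fix $j$, and note that every path leaving $F(u_j')$ passes through $u_j'$. In cases (i) and (ii), the subgraph of the marked vertex already contained $u_j'$. Extending it outside $F(u_j')$ therefore does not bring it closer to anything in $F(u_j')$. In case (ii), $M_{\alpha\beta}$ is at distance $D$ from $F(u_j')$, and $M_\alpha$ is at distance $D$ from $M_\beta$. Finally, unless (i) applies, $M_\alpha$ is at distance at least $2D$ from $F(u_j')$. Hence $(M_x)$ is a realisation of $\Phi_u$ at $u$.
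\end{clmproof}

We now prove (b). Let $H$ be a minor of $G/\PP$ with at most $h$ vertices. Since the parts are connected, there are disjoint sets $Y_v\subseteq V(G)$, for $v\in V(H)$, such that each $Y_v$ is a union of parts and induces a connected subgraph, and such that for each $vw\in E(H)$ we can choose an edge of $G$ between $Y_v$ and $Y_w$. No chosen edge has an end in $X$, because a vertex of $X$ lies in the same part as all its neighbours.

Call the components of $F[Y_v\setminus X]$ the \emph{pieces} of $v$. The vertex set of each piece is a union of cells. Let $I_v:=\{i:W_i\subseteq Y_v\}$. The sets $I_v$ are disjoint, and a piece of $v$ can meet $Z_i$ only if $i\in I_v$. Let $\Gamma_v$ be the bipartite graph on $I_v$ and the pieces of $v$ in which a piece is adjacent to $i$ if it meets $Z_i$. Send each vertex of $Y_v\setminus X$ to its piece, and each vertex of $Y_v\cap X$ to the index of its zone. This map is onto $V(\Gamma_v)$, and it sends adjacent vertices to equal or adjacent ones. So $\Gamma_v$ is connected.

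If $I_v=\emptyset$, then $v$ has a single piece, and we keep it. Otherwise, take a minimal subtree of $\Gamma_v$ that contains $I_v$ and every piece of $v$ containing an end of a chosen edge, and keep the pieces in this subtree. Fewer than $|I_v|$ of them have degree at least $2$ in the subtree, and each of the others contains an end of a chosen edge. In both cases we keep at most $|I_v|+h$ pieces of $v$, so we keep at most $m+h^2$ pieces in total.

Let $\Phi$ be the graph whose vertices are the kept pieces and whose edges correspond to the chosen edges. Thus $E(\Phi)$ is identified with $E(H)$. Let $(M_x)$ be the realisation given by Claim~\ref{clm:realise}. For $e\in E(H)$ put $M^*_e:=M_e$. For $v\in V(H)$, let $M^*_v$ be the union of the graphs $G[K_i]$ with $i\in I_v$ and the graphs $M_\alpha$ for the kept pieces $\alpha$ of $v$. Each $M_\alpha$ meets $K_i$ whenever $\alpha$ is adjacent to $i$ in $\Gamma_v$, so $M_v^*$ is connected. Subgraphs of incident elements of $H$ meet.

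Suppose that a path $P$ in $G$ of length less than $D$ joins $M_x^*$ and $M_y^*$, where $x$ and $y$ are distinct and not incident. If both ends of $P$ lie in $Z$, then they lie in the same zone $Z_i$. This is impossible, since only $M_v^*$ with $i\in I_v$ can meet $Z_i$. So one end of $P$ lies outside $Z$. Then $P$ misses $K_1\cup\dots\cup K_p$, and in particular it misses $X$. Hence $P$ is a path in $F$ between the subgraphs of two distinct non-incident elements of $\Phi$, a contradiction. Therefore $(M_x^*)$ is a $D$-fat model of $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hosts}]
We may treat the components of $G$ separately, since fat models in different components combine into a fat model of the disjoint union. So assume that $G$ is connected. Let $m\ge1$ and $r$ be given by Theorem~\ref{thm:ABBD} for $k$ and fatness $3$, and let $\ell:=2r+28$. Let $L$ be given by Lemma~\ref{lem:main} for $m$, $h$ and $D:=3+2\ell$.

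By Lemma~\ref{lem:lift}(b), $G^d$ has no $3$-fat $kK_3$ minor. By Theorem~\ref{thm:ABBD} and Lemma~\ref{lem:layering}, $G^d$ has a partition $\PP_0$ of width at most $\ell$ such that $Q_0:=G^d/\PP_0$ has a feedback vertex set of size at most $m$. Apply Lemma~\ref{lem:main} to $Q_0$ to obtain a partition $\PP_1$ of $Q_0$. Let $\PP$ be obtained from $\PP_0$ by merging the parts that lie in a common part of $\PP_1$.

The width of $\PP$ in $G^d$ is at most $L_0:=L(\ell+1)+\ell$, so its width in $G$ is at most $L_0d$. The graph $G/\PP$ is a subgraph of $G^d/\PP=Q_0/\PP_1$. Hence it has a feedback vertex set of size at most $m$, and each of its minors with at most $h$ vertices is a $D$-fat minor of $Q_0$. By Lemma~\ref{lem:lift}, such a minor is a $3$-fat minor of $G^d$, and so a $d$-fat minor of $G$. Lemma~\ref{lem:lengths} provides the lengths, and the theorem holds with $\lambda:=8(m+1)L_0$.
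\end{proof}

For $n\ge2$, let $H_n$ consist of $2n$ cycles of length $n+1$. Of these, $n$ are components, and the other $n$ share one vertex, the \emph{centre}, and are otherwise disjoint.

\begin{lem}\label{lem:flower}
Let $n\ge2$, $d\ge1$ and $\sigma:=(2n+1)d$. If a connected graph $G$ has a $6\sigma$-fat model of $3n$ disjoint triangles, then $H_n$ is a $d$-fat minor of $G$.
\end{lem}

\begin{proof}
We may assume that the subgraph of each edge is a path between the subgraphs of its ends. For $i\in[3n]$, let $C_i$ be the union of the six subgraphs that model the $i$-th triangle, and let $U_i:=B_G(C_i,2\sigma)$.

Start with $I:=\{1\}$. While $|I|<2n$, take a shortest path from $\bigcup_{i\in I}U_i$ to $\bigcup_{j\notin I}U_j$, say from $U_i$ to $U_j$, and call it a \emph{link}. Join its ends to $C_i$ and $C_j$, respectively, by paths of length $2\sigma$, called \emph{legs} at $C_i$ and at $C_j$. Then add $j$ to $I$. Every link is at distance at least $2\sigma$ from each of $C_1,\dots,C_{3n}$. The pairs $ij$ form a tree on $I$, so there is a set $J\subseteq I$ of size $n$ such that each $C_j$ with $j\in J$ has at most two legs. Let $J':=[3n]\setminus I$.

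Fix $j\in J\cup J'$. Each leg is at distance less than $2\sigma$ from at most one of the three edge paths of $C_j$. So some edge path $M_{uv}$ of $C_j$ is at distance at least $2\sigma$ from all legs at $C_j$. Walk along $M_{uv}$ from $M_u$ to $M_v$, and let $y$ be the last vertex at distance exactly $\sigma$ from $M_u$. Let $P_j$ be a shortest path from $M_u$ to $y$. Let $C_j'$ be obtained from $C_j$ by replacing $M_{uv}$ with its subpath from $y$ to $M_v$. Then $C_j'$ is connected, and it contains both ends of $P_j$ and an end of each leg at $C_j$.

Every vertex of $P_j$ is within distance $\sigma$ of both $M_u$ and $y$. Hence $P_j$ is at distance at least $\sigma$ from all links, all legs, all $C_i$ and $P_i$ with $i\ne j$, and the four subgraphs of $C_j$ other than $M_u$ and $M_{uv}$. The retained subpath of $M_{uv}$ is at distance $\sigma$ from $M_u$. So the vertex of $P_j$ at distance $a$ from $M_u$ is at distance at least $\min\{a,\sigma-a\}$ from $C_j'$.

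Cut $P_j$ into $2n+1$ consecutive subpaths of length $d$. They model, alternately, the edges and all but one of the vertices of a cycle of length $n+1$. For $j\in J'$, the remaining vertex is modelled by $C_j'$. For $j\in J$, the remaining vertex is the centre. We model it by the union of all links, all legs, all $C_i'$ with $i\in J$, and all $C_i$ with $i\in I\setminus J$. This union is connected and is at distance at least $2\sigma$ from each $C_j$ with $j\in J'$. We obtain a $d$-fat model of $H_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n:=\max\{2,|V(H)|\}$ and let $v$ be a vertex of $H$ of maximum degree. Each component of $H-v$ is a cycle with no neighbour of $v$, or a path in which only the ends can be neighbours of $v$. So $H$ is a minor of $H_n$. Put $d':=6(2n+1)d$. By Lemma~\ref{lem:flower}, no component of $G$ has $3n$ disjoint triangles as a $d'$-fat minor. Apply Theorem~\ref{thm:hosts} with $k=3n$, $h=n$ and fatness $d'$. If $H$ were a minor of the resulting quotient, it would be a $d'$-fat, and hence $d$-fat, minor of $G$.
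\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EP}]
Suppose that $G$ has no $d$-fat $kK_3$ minor. Take $\lambda$ and $\PP$ from Theorem~\ref{thm:main} with $H=kK_3$, and let $c:=\lambda+1$. The graph $G/\PP$ has no $k$ disjoint cycles, so it has a feedback vertex set $\mathcal Y$ of size at most $\tau(k)$. Let $X$ contain one vertex of each part in $\mathcal Y$.

Suppose that a $cd$-fat model of $K_3$ misses $B_G(X,cd)$. Then its six subgraphs project to subtrees of the forest $G/\PP-\mathcal Y$. No part meets the subgraphs of two non-incident elements, so the intersection graph of these subtrees is a cycle of length $6$. This is impossible, because intersection graphs of subtrees of a forest are chordal.

For the last statement, take a graph $G_0$ with no $k$ disjoint cycles whose smallest feedback vertex set has size $\tau(k)$. Replace each edge by a path of length $10cd$. The resulting graph has no $kK_3$ minor, and each of its cycles carries a $cd$-fat model of $K_3$. All cycles that meet a given ball of radius $cd$ pass through one vertex of $G_0$, namely one nearest to the centre of the ball. So $\tau(k)$ balls are needed.
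\end{proof}

\section{Proof of Lemma~\ref{lem:lengths}}\label{sec:lengths}

Let $Q:=G/\PP$, let $\mathcal Y$ be a feedback vertex set of $Q$ of size at most $m$, and let $G^-$ be obtained from $G$ by deleting all vertices in parts of $\mathcal Y$. Call a part \emph{near} if its distance in $G$ from some $Y\in\mathcal Y$ is at most $L$, and in that case \emph{assign} it to one such $Y$. Call all other parts \emph{remote}.

Give length $1$ to every edge of $Q$ that has a near end. A shortest path from a near part to the part to which it is assigned meets only near parts. So two parts assigned to the same $Y$ are at weighted distance at most $2L$. Also, any two vertices in these parts are at distance at most $5L$ in $G$.

The remote parts induce a forest in $Q$. Let $T$ be a component of this forest, rooted at a part $A_0$. We use two facts. First, any two vertices of a remote part are at distance at most $L$ in $G^-$. Second, since $Q-\mathcal Y$ is a forest, a path in $G^-$ between two parts of $T$ meets every part on the path of $T$ between them.

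For a part $A$ of $T$, put $\rho(A):=\dist_{G^-}(A_0,A)$. If $A'$ is a child of $A$, give the edge $AA'$ length $\rho(A')-\rho(A)$. By the two facts, this lies in $\{1,\dots,L+1\}$. The same facts show that, for every descendant $A'$ of $A$,
\[
\rho(A')-\rho(A)-L\le\dist_{G^-}(A,A')\le\rho(A')-\rho(A).
\]
Let $a$ and $b$ be vertices in parts of $T$, and let $w$ be the weighted length of the path of $T$ between these parts. Apply the last inequalities with $A$ their lowest common ancestor, once for each of the two parts. This gives
\begin{equation}\label{eq:tree}
w-2L\le\dist_{G^-}(a,b)\le w+3L.
\end{equation}

Now consider a path in $G$ or in $Q$, and cut it into consecutive \emph{segments} as follows. If the first vertex not yet covered belongs to a remote part, the next segment is the maximal run of vertices belonging to remote parts. If it belongs to a part assigned to $Y$, the next segment extends to the last vertex of the path that belongs to a part assigned to $Y$. There are at most $m$ segments of the second kind and at most $m+1$ of the first. Each edge between consecutive segments corresponds to an edge of $Q$ of length $1$.

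Let $a,b\in V(G)$, and let $\delta$ be the weighted distance between their parts. Take a shortest path from $a$ to $b$ in $G$. By~\eqref{eq:tree}, each segment of the first kind can be replaced by a path in $Q$ that is longer by at most $2L$. Each segment of the second kind can be replaced by a path in $Q$ of weighted length at most $2L$. Hence
\[
\delta\le\dist_G(a,b)+2L(m+1)+2Lm.
\]
Conversely, take a path in $Q$ of weighted length $\delta$ between the two parts. Choose an edge of $G$ for each edge between consecutive segments. Together with $a$ and $b$, the ends of these edges give each segment an entry vertex and an exit vertex. For a segment of the first kind, \eqref{eq:tree} shows that their distance in $G$ exceeds the length of the segment by at most $3L$. For a segment of the second kind, their distance is at most $5L$. Hence
\[
\dist_G(a,b)\le\delta+3L(m+1)+5Lm.
\]
Both errors are at most $8(m+1)L$. \qed

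\section{Discussion}

Our bounds are linear in $d$, which is optimal by scaling. The constant $\lambda$ that we obtain for $kK_3$ is very large, since it is at least the number of patterns. We do not know whether it can be made polynomial in $k$, or even independent of $k$. We also do not know whether, in Corollary~\ref{cor:EP}, $\tau(k)$ balls suffice to meet all $d$-fat models of $K_3$, with no loss in fatness.

Lemma~\ref{lem:main} uses the fact that a single vertex separates $F(u)$ from the rest of $F$. It does not extend to all graphs of bounded treewidth, since the counterexamples in~\cite{DHIM,ADG2} are built on the graphs of bounded treewidth constructed by Nguyen, Scott, and Seymour~\cite{NSS}. So the method leaves open whether the fat minor conjecture holds for disjoint unions of other graphs that satisfy it, such as $kK_{2,3}$ and $kK_4$.

\end{document}
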